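\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\DeclareMathOperator{\vol}{vol}

\title{Factor-of-iid balanced orientations\\ via reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bencs, Hru\v{s}kov\'a and T\'oth that
non-amenable, quasi-transitive, unimodular graphs with even degrees admit
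factor-of-iid balanced orientations. We run an augmenting path algorithm so
that it commutes with reversing all edges. Because of this symmetry, its
convergence follows from Parseval's identity and mass transport. No spectral
gap for the Bernoulli graphing and no matching theorem is needed.

The same proof covers all almost surely non-amenable unimodular random graphs
with even degrees and finite expected degree.
\end{abstract}

\section{Introduction}

Throughout, graphs are infinite, simple, connected and locally finite. An
orientation is \emph{balanced} if every vertex has as many incoming edges as
outgoing ones. The purpose of this note is to give a simpler proof of the
following theorem.

\begin{theorem}[Bencs--Hru\v{s}kov\'a--T\'oth \cite{BHT}]\label{thm:main}
Let $G$ be a quasi-transitive unimodular graph in which every degree is even.
If $G$ is non-amenable, then some factor-of-iid orientation of $G$ is balanced
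with probability $1$.
\end{theorem}

Informally, the vertices receive independent random labels, and the orientation
has to be computed from the labels by a measurable rule that respects all
symmetries of $G$. Section~\ref{sec:basics} contains the definitions.

The proof in \cite{BHT} takes place in the Bernoulli graphing of $G$, the
measure space of its rooted labelled copies. It first establishes a spectral
gap for this graphing. This requires the convergence of a Markov chain on the
orbits of $\Aut(G)$, with a separate argument when that chain is bipartite. The
gap gives a positive Cheeger constant, which is converted into vertex expansion
of an auxiliary bipartite graphing, to which the matching theorem of Lyons and
Nazarov \cite{LN} is applied. For regular graphs, the last two steps can be
replaced by a theorem of Thornton \cite[Theorem~2.8]{Th}, who adapts the
Lyons--Nazarov argument directly to orientations. Combined with a spectral gap
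theorem from \cite{BSV}, \cite{BHT} or \cite{LN}, this is the shortest earlier
route known to us. Both routes rely on the expansion of \emph{all} subsets of
the graphing of measure at most $1/2$.

\smallskip

We arrange for only a special kind of set to occur, whose expansion is easy to
prove. The argument has two parts. First, we include a random sign in each
label, and call a factor-of-iid vertex set \emph{one-sided} if negating all the
signs turns it into a set disjoint from the original. Such a set contains each
individual vertex with probability at most $1/2$. The variance of its indicator
is therefore comparable to its mean, and Parseval's identity shows that the set
expands (Lemma~\ref{lem:expansion}). The orbits of $\Aut(G)$ play no role in
this.

Second, we start from a random orientation and reverse directed paths that lead
from vertices with too many outgoing edges to vertices with too few. We do this
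so that negating the signs reverses every orientation that appears. Once no
short path of this kind is left, the vertices that can be reached quickly from
a vertex with too many outgoing edges form a one-sided set. It follows that
unbalanced vertices are exponentially rare, and the algorithm converges.

Several of the ideas are borrowed. The division into stages and the final mass
transport come from \cite{LN}, and our scheduling of paths is a variant of that
of Elek and Lippner \cite{EL}. The use of path reversals in this setting and
the edge count in Lemma~\ref{lem:decay} follow Thornton \cite{Th}. He also
reverses all edges, in order to work with the smaller of two disjoint sets.
Expanding in a product basis is the standard way to analyze Bernoulli shifts,
see \cite{KT} and \cite[Section~2]{LN}. For bounded degrees,
Lemma~\ref{lem:expansion} could also be derived from the relative spectral
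bound of Jard\'on-S\'anchez and T\'oth \cite[Theorem~1.1]{JT}. The new point is
to build the reversal symmetry into the algorithm, so that the bound $1/2$
holds at every vertex and not only on average. None of these results is
assumed below. Beyond basic probability, we use only the Mass Transport
Principle.

\smallskip

Since the orbits have left the argument, we also obtain a more general
statement, which we have not seen in the literature.

\begin{theorem}\label{thm:urg}
Let $(G,o)$ be a unimodular random graph with $\E\deg(o)<\infty$. Suppose that
almost surely $G$ is non-amenable and all its degrees are even. Then $(G,o)$
has a factor-of-iid orientation that is balanced with probability $1$.
\end{theorem}

In this setting the spectral gap theorem is no longer available. Fr\k{a}czyk
constructed an ergodic, almost surely non-amenable unimodular random graph
whose Bernoulli graphing has no spectral gap, see \cite[Section~3.2]{JT}.

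Section~\ref{sec:basics} fixes the notation. We show that one-sided sets expand
in Section~\ref{sec:expansion}, and prove Theorem~\ref{thm:main} in
Section~\ref{sec:orientations}. Theorem~\ref{thm:urg} is treated in
Section~\ref{sec:urg}, and we close with two questions in
Section~\ref{sec:questions}.

\section{Notation and basics}\label{sec:basics}

\subsection{Graphs and orientations}

We write $V$ for the vertex set of $G$, $v\sim w$ for adjacency, and
$\deg_S(v)$ for the number of neighbors of $v$ in $S\subseteq V$. Paths are
finite, do not repeat vertices, and are regarded as subgraphs. The length of a
path is its number of edges.

In an orientation, the \emph{excess} of a vertex is its outdegree minus its
indegree. We call a vertex a \emph{source} if its excess is positive and a
\emph{sink} if its excess is negative. A path is \emph{augmenting} if its edges
form a directed path from a source to a sink.

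\subsection{Amenability}

Let $\ell^2$ be the real Hilbert space of functions on $V$ with inner product
$\langle f,g\rangle=\sum_v\deg(v)f(v)g(v)$. Let $\rho=\rho(G)$ be the norm of
the operator $(Mf)(v)=\frac{1}{\deg(v)}\sum_{w\sim v}f(w)$ on $\ell^2$. As in
\cite{BHT}, $G$ is \emph{non-amenable} if $\rho<1$. Expanding the square shows
that every $f\in\ell^2$ satisfies
\begin{equation}\label{eq:dirichlet}
\frac12\sum_{v}\sum_{w\sim v}\big(f(v)-f(w)\big)^2
=\langle f,f\rangle-\langle f,Mf\rangle
\ge(1-\rho)\sum_v\deg(v)f(v)^2 .
\end{equation}

\subsection{Factors of iid}

Give the vertices independent uniform labels from $[0,1]$. An orientation, a
vertex set or a function on $V\times V$ is a \emph{factor of iid}, or simply a
\emph{factor}, if it is an $\Aut(G)$-equivariant measurable function of the
labels. It may be undefined on a null set of labellings.

One uniform variable encodes countably many independent ones. We may therefore
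take the label of $v$ to consist of a uniform sign $\sigma_v\in\{-1,1\}$ and
standard Gaussians $\xi^0_v,\xi^1_v,\dots$, all independent. We write $\sigma$
for the family of all signs and $\xi$ for the family of all Gaussians.

\subsection{Unimodular quasi-transitive graphs}

The graph $G$ is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits
on $V$. It is \emph{unimodular} if $|\Stab(v).w|=|\Stab(w).v|$ whenever $v$ and
$w$ share an orbit. We use these assumptions only through the following fact.

\begin{proposition}[Mass Transport Principle, {\cite[Corollary~8.11]{LP}}]
If $G$ is quasi-transitive and unimodular, then there is a random vertex $o$,
taking finitely many values, such that
\begin{equation}\label{eq:mtp}
\E\sum_{v}m(o,v)=\E\sum_{v}m(v,o)
\end{equation}
for every $m\colon V\times V\to[0,\infty]$ that is invariant under the diagonal
action of $\Aut(G)$.
\end{proposition}

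We call $o$ the \emph{root} and $m(v,w)$ the mass sent from $v$ to $w$. The
root is taken independent of the labels. Averaging over the labels shows that
\eqref{eq:mtp} also holds when $m$ is a factor. In particular, a factor set
that almost surely misses the root is almost surely empty, as one sees by
letting each of its elements send unit mass to every vertex.

For factor sets $S,S'\subseteq V$ we put
\[
\vol(S)=\E\big[\one_S(o)\deg(o)\big]
\qquad\text{and}\qquad
e(S,S')=\E\big[\one_S(o)\deg_{S'}(o)\big].
\]
Then $\vol(V)<\infty$, and $e(S,S')=e(S',S)$ by \eqref{eq:mtp}.

\section{Expansion of one-sided sets}\label{sec:expansion}

In this section and the next, $G$ is as in Theorem~\ref{thm:main}, and
$\theta=(1+\rho)/2<1$.

\begin{defi}
A factor set $S=S(\sigma,\xi)\subseteq V$ is \emph{one-sided} if
$S(\sigma,\xi)\cap S(-\sigma,\xi)=\emptyset$ almost surely.
\end{defi}

\begin{lemma}\label{lem:expansion}
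Every one-sided set $S$ satisfies $e(S,S)\le\theta\vol(S)$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:dirichlet} to each Fourier coefficient of $\one_S$. Let
$\E_\sigma$ denote integration over the signs with $\xi$ fixed. The products
$\sigma_T=\prod_{u\in T}\sigma_u$, for finite $T\subseteq V$, form an
orthonormal basis of $L^2(\{-1,1\}^V)$. Put
$f_T(v)=\E_\sigma[\one_S(v)\sigma_T]$ and
\[
a(v,T)=\deg(v)f_T(v)^2,\qquad
b(v,T)=\frac12\sum_{w\sim v}\big(f_T(v)-f_T(w)\big)^2 .
\]
As $S$ is one-sided, $q(v)=\E_\sigma\one_S(v)$ is almost surely at most $1/2$.
Parseval's identity for $\one_S(v)$ gives
$\sum_{T\ne\emptyset}f_T(v)^2=q(v)-q(v)^2$, which lies between $q(v)/2$ and
$q(v)$. Hence
\begin{equation}\label{eq:a}
\frac12\vol(S)\le\E\sum_{T\ne\emptyset}a(o,T)\le\vol(S).
\end{equation}
Parseval's identity for $\one_S(v)-\one_S(w)$ gives
\begin{equation}\label{eq:b}
\E\sum_{T\ne\emptyset}b(o,T)
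\le\frac{e(S,V\setminus S)+e(V\setminus S,S)}{2}=\vol(S)-e(S,S).
\end{equation}

Now let $c$ be either $a$ or $b$. For each non-empty $T$, let every vertex $v$
divide the mass $c(v,T)$ equally among the elements of $T$. This transport is a
factor, so \eqref{eq:mtp} yields
\begin{equation}\label{eq:swap}
\E\sum_{T\ne\emptyset}c(o,T)=\E\sum_{T\ni o}\frac1{|T|}\sum_{v}c(v,T).
\end{equation}
For $c=a$ this is finite by \eqref{eq:a}, so almost surely $f_T\in\ell^2$ for
all $T\ni o$. For these $T$, inequality \eqref{eq:dirichlet} says that
$\sum_v b(v,T)\ge(1-\rho)\sum_v a(v,T)$. Combining this with
\eqref{eq:a}--\eqref{eq:swap}, we get
\[
\vol(S)-e(S,S)\ge\E\sum_{T\ne\emptyset}b(o,T)
\ge(1-\rho)\,\E\sum_{T\ne\emptyset}a(o,T)\ge\frac{1-\rho}{2}\vol(S).
\qedhere
\]
\end{proof}

\section{Balanced orientations}\label{sec:orientations}

We first fix a schedule for reversing paths that does not depend on the signs.
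For $j\ge1$, keep the edges $vw$ with $|\xi^j_v-\xi^j_w|<1$, and let
$\mathcal P_j$ be the set of those components of the resulting graph that are
paths. The paths in $\mathcal P_j$ are vertex-disjoint. Any given path
$v_0\dots v_k$ lies in $\mathcal P_j$ with positive probability: it is enough
that $|\xi^j_{v_i}-2i/3|<1/6$ for all $i$, and that $\xi^j_w<-2$ for all other
vertices $w$ adjacent to the path. The families $\mathcal P_j$ are iid, so
almost surely every path lies in infinitely many of them. Almost surely the
numbers $|\xi^0_v|$ are also distinct. We discard the invariant null set of
those $\xi$ for which either property fails.

\medskip
\noindent\textbf{The algorithm.}
Let $O_0$ direct each edge towards the endpoint $v$ with the larger value of
$\sigma_v\xi^0_v$. Stage $n\ge1$ starts from $O_{n-1}$ and consists of rounds
$j=1,2,\dots$. In round $j$, reverse every path in $\mathcal P_j$ that has
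length at most $2n$ and is currently augmenting. Let $O_n$ be the limit of the
orientations as $j\to\infty$.
\medskip

Reversing an augmenting path lowers the excess of its source end by $2$, raises
that of its sink end by $2$, and changes no other excess. All excesses are
even, so none of them can jump over $0$. We record the consequence.
\begin{itemize}
\item[$(*)$] During a stage, the excess of a vertex $v$ only moves towards $0$,
and $v$ is an endpoint in at most $\deg(v)/2$ reversals.
\end{itemize}

\begin{lemma}\label{lem:stages}
For every $n\ge0$, the orientation $O_n$ is a well-defined factor and has no
augmenting path of length at most $2n$. Moreover, $O_n(-\sigma,\xi)$ is
obtained from $O_n(\sigma,\xi)$ by reversing all edges.
\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being clear. By $(*)$, each path is reversed
finitely often in stage $n$. Each edge lies on finitely many paths of length at
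most $2n$, so it eventually stops changing. Thus $O_n$ exists, and it is a
factor because it is a limit of factors.

Suppose that a path $P$ of length at most $2n$ is augmenting in $O_n$. Once the
edges meeting $P$ have stopped changing, $P$ is augmenting in every round. It
is then reversed the next time it lies in $\mathcal P_j$, a contradiction.

Finally, reversing all edges exchanges sources with sinks, so an orientation
and its reverse have the same augmenting paths. As $\mathcal P_j$ depends only
on $\xi$, the runs on $(\sigma,\xi)$ and $(-\sigma,\xi)$ reverse the same paths
in every round. Their orientations therefore stay opposite.
\end{proof}

\begin{lemma}\label{lem:decay}
The set $A$ of sources of $O_n$ satisfies $\vol(A)\le\theta^n\vol(V)$.
\end{lemma}

\begin{proof}
For $0\le k\le n$, let $A_k$ be the set of vertices that can be reached from a
source in at most $k$ steps along the directed edges of $O_n$. So $A_0=A$. By
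Lemma~\ref{lem:stages}, $A_k(-\sigma,\xi)$ consists of the vertices from which
a sink can be reached in at most $k$ steps in $O_n(\sigma,\xi)$. A vertex in
both $A_k(\sigma,\xi)$ and $A_k(-\sigma,\xi)$ would give a directed walk of
length at most $2n$ from a source to a sink. A shortest such walk would be an
augmenting path, contrary to Lemma~\ref{lem:stages}. Hence $A_k$ is one-sided,
and in particular it contains no sink.

Let $k<n$, and send unit mass from tail to head along every edge with both ends
in $A_{k+1}$. The expected masses sent and received by the root add up to
$e(A_{k+1},A_{k+1})$, so by \eqref{eq:mtp} each is half of that. A vertex
$v\in A_k$ is not a sink, so it has at least $\deg(v)/2$ outgoing edges, and it
sends mass along all of them. Together with Lemma~\ref{lem:expansion}, this
gives
\[
\vol(A_k)\le e(A_{k+1},A_{k+1})\le\theta\vol(A_{k+1}).
\]
Therefore $\vol(A_0)\le\theta^n\vol(A_n)\le\theta^n\vol(V)$.
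\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whenever a path is reversed in stage $n+1$, let its source end send unit mass
to each of its at most $2n+3$ vertices. By $(*)$, only sources of $O_n$ send
mass, and a source $v$ does so in at most $\deg(v)/2$ reversals. So
\eqref{eq:mtp} and Lemma~\ref{lem:decay} give
\[
\Prob(O_n\text{ and }O_{n+1}\text{ differ on an edge at }o)
\le\frac{2n+3}{2}\,\theta^n\vol(V).
\]
By Lemma~\ref{lem:stages}, the root is as likely to be a sink of $O_n$ as a
source, so Lemma~\ref{lem:decay} also gives
\[
\Prob(o\text{ has non-zero excess in }O_n)\le2\theta^n\vol(V).
\]
Both bounds are summable in $n$. By the Borel--Cantelli lemma, almost surely
the edges at $o$ have the same directions in $O_n$ for all large $n$, and these
directions balance $o$. The vertices at which this fails form a factor set that
almost surely misses the root, so almost surely there are none. Hence
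$\lim_n O_n$ exists and is balanced almost surely. It is a limit of factors, so
it is a factor of iid.
\end{proof}

\section{Unimodular random graphs}\label{sec:urg}

A random rooted graph $(G,o)$ is \emph{unimodular} if \eqref{eq:mtp} holds for
every non-negative Borel function $m$ of the isomorphism class of $(G,v,w)$,
see \cite{AL}. A factor of iid is now given by a Borel rule on labelled graphs
that commutes with isomorphisms and does not use the root. As before,
\eqref{eq:mtp} extends to factors by averaging over the labels.

\begin{proof}[Proof of Theorem~\ref{thm:urg}]
The algorithm of Section~\ref{sec:orientations} is a single such rule for all
graphs with even degrees. Take $r<1$ with $\Prob(\rho(G)\le r)>0$ and condition
on the event $\rho(G)\le r$. This event does not depend on the root, so
\eqref{eq:mtp} still holds. Also $\vol(V)$ remains finite, and
\eqref{eq:dirichlet} holds with $r$ in place of $\rho$.

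Apart from the evenness of the degrees, these three facts are all that
Sections~\ref{sec:expansion} and~\ref{sec:orientations} use. The proofs there
apply word for word with $\theta=(1+r)/2$, where $\E$ now also averages over
$(G,o)$, and $\E_\sigma$ keeps $(G,o)$ and $\xi$ fixed. So the algorithm
converges to a balanced orientation almost surely on the event $\rho(G)\le r$.
The algorithm does not depend on $r$, and these events exhaust the probability
space up to a null set as $r\uparrow1$.
\end{proof}

\section{Open questions}\label{sec:questions}

The algorithm makes sense on any graph with even degrees, but our analysis of
it needs mass transport.

\begin{question}
Does the algorithm converge almost surely to a balanced orientation on every
non-amenable graph with bounded even degrees, unimodular or not?
\end{question}

The proof also gives an edge no way to recognize that it has been reversed for
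the last time.

\begin{question}
Can the factor in Theorem~\ref{thm:main} be chosen finitary, so that the
direction of each edge is determined by the labels within a finite random
distance?
\end{question}

\begin{thebibliography}{9}

\bibitem{AL}
D.~Aldous and R.~Lyons.
Processes on unimodular random networks.
\emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BSV}
\'A.~Backhausz, B.~Szegedy, and B.~Vir\'ag.
Ramanujan graphings and correlation decay in local algorithms.
\emph{Random Structures Algorithms} 47 (2015), 424--435.

\bibitem{BHT}
F.~Bencs, A.~Hru\v{s}kov\'a, and L.~M.~T\'oth.
Factor-of-iid balanced orientation of non-amenable graphs.
\emph{European J. Combin.} 115 (2024), 103784. arXiv:2106.12530.

\bibitem{EL}
G.~Elek and G.~Lippner.
Borel oracles. An analytical approach to constant-time algorithms.
\emph{Proc. Amer. Math. Soc.} 138 (2010), 2939--2947.

\bibitem{JT}
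H.~Jard\'on-S\'anchez and L.~M.~T\'oth.
Skeletons and spectra: Bernoulli graphings are relatively Ramanujan.
Preprint, 2025. arXiv:2510.13323.

\bibitem{KT}
A.~S.~Kechris and T.~Tsankov.
Amenable actions and almost invariant sets.
\emph{Proc. Amer. Math. Soc.} 136 (2008), 687--697.

\bibitem{LN}
R.~Lyons and F.~Nazarov.
Perfect matchings as IID factors on non-amenable groups.
\emph{European J. Combin.} 32 (2011), 1115--1125.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Th}
R.~Thornton.
Orienting Borel graphs.
\emph{Proc. Amer. Math. Soc.} 150 (2022), 1779--1793. arXiv:2001.01319.

\end{thebibliography}

\end{document}
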